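\documentclass[11pt,oneside,a4paper]{article}

\usepackage[top=20mm, right=20mm, bottom=20mm, left=20mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Chat}{\widehat{\mathscr{C}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{On Centres of Blocks with Trivial Intersection Defect Groups}
\author{Claude}
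\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a $p$-block of a finite group with a trivial intersection defect group $D$, and let $b$ be its Brauer correspondent. We show that, over an algebraically closed field of characteristic $p$, the centres of $B$ and $b$ fail to be isomorphic precisely when $D$ is not normal, is not metacyclic and has order $|Z(D)|^3$. In that case we give presentations of both centres; the squares of their radicals differ in dimension by exactly one. This extends the theorem of Brough and Schwabrow on the Ree groups and proves a conjecture of Bouc and Zimmermann on $PSU_3(q)$.
\end{abstract}

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $N_G(D)$. For abelian $D$, Brou\'e \cite{Br90} predicts a perfect isometry between the two blocks. Their centres would then be isomorphic, both over a complete discrete valuation ring $\cO$ of characteristic zero and over its residue field $k$. A natural test case beyond abelian groups is that of a trivial intersection (TI) defect group, meaning that $D\cap D^g=1$ for $g\notin N_G(D)$. Here $B$ and $b$ are stably equivalent of Morita type, and their centres have the same dimension \cite{BM,AE05}.

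For the principal $2$-blocks of the Suzuki groups, Cliff \cite{Cliff} found that the centres are isomorphic over $k$ but not over $\cO$. Brough and Schwabrow \cite{BS} proved that for the principal $3$-block of $^2G_2(q)$, $q\geq 27$, they differ already over $k$: the Loewy lengths are $3$ and $2$.

Bouc and Zimmermann \cite{BZ} determined $Z(b)$ for $PSU_3(q)$ in defining characteristic. From computations with small $q$ they conjectured \cite[Remark 15]{BZ} that
\[
\dim J^2(Z(B))=1+\dim J^2(Z(b)).
\]
Schwabrow \cite{Sch} verified this equality by computer for the principal blocks of $McL$, $McL.2$, $J_4$ and thirteen almost simple unitary groups with $q\leq 9$. This decided the isomorphism question for principal TI blocks with $p=3$, $|D|\leq 3^8$ or $p=5$, $|D|\leq 5^5$. The general unitary group, and the automorphism groups of the Suzuki and Ree groups, were left open.

Here we answer the question for every block with TI defect groups, principal or not. Through the work of An and Eaton \cite{AE04,AE05}, the answer depends on the classification of finite simple groups. In the cases where the centres differ, we expand products of class sums in terms of characters and show that only the characters of least defect survive modulo $p$. The discrepancy is then traced to one element: the sum of the elements of $Z(D)$ has square zero in $b$, but its transfer to $B$ does not.

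To state the result, define the algebra
\[
\cA(n,r)=k[x_1,\dots,x_n,y_1,\dots,y_r]\big/\big(x_i^3,\ x_ix_j\ (i\neq j),\ x_iy_l,\ y_ly_m\big)
\]
of dimension $1+2n+r$, and write $k(B)=|\Irr(B)|$.

\begin{theorem}\label{th:main}
Let $k$ be an algebraically closed field of characteristic $p$, let $B$ be a block of $kG$ with a TI defect group $D$, and let $b$ be its Brauer correspondent. Then $Z(B)\not\cong Z(b)$ if and only if $D$ is not normal in $G$, $D$ is not metacyclic, and $|D|=|Z(D)|^3$. In that case there is an integer $n\geq1$ such that, with $r=k(B)-2n-1$,
\[
Z(B)\cong\cA(n,r),\qquad Z(b)\cong\cA(n,r+1)/(x_1^2+\dots+x_n^2).
\]
In particular $Z(B)$ has Loewy length $3$, and $\dim J^2(Z(B))=n=1+\dim J^2(Z(b))$. If $B$ is principal, then $n$ is the number of conjugacy classes of $N_G(D)/DC_G(D)$ whose elements centralise $Z(D)$.
\end{theorem}

For $^2G_2(q)$ and its extensions by field automorphisms of order prime to $3$ we have $n=1$. The Loewy lengths are then $3$ and $2$, so the theorem contains that of \cite{BS}. For $PSU_3(q)$ it gives the conjecture of Bouc and Zimmermann.

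\begin{corol}\label{co:BZ}
Let $q>2$ be a power of $p$ and let $B$ be the principal $p$-block of $PSU_3(q)$. Then
\[
\dim J^2(Z(B))=\frac{q+1}{\gcd(3,q+1)}=1+\dim J^2(Z(b)).
\]
\end{corol}

For non-abelian defect groups we also settle the question over $\cO$.

\begin{corol}\label{co:perfect}
Let $B$ have a non-normal, non-abelian TI defect group $D$. The following are equivalent:
\begin{enumerate}
\item[(i)] $B$ and $b$ are perfectly isometric;
\item[(ii)] their centres are isomorphic over $\cO$;
\item[(iii)] $D$ is generalised quaternion, $3^{1+2}_-$ or $5^{1+2}_-$.
\end{enumerate}
\end{corol}

Schwabrow \cite[Section 2]{Sch} conjectured that a principal block with a non-normal TI defect group is derived equivalent to its Brauer correspondent if and only if $D$ is abelian or as in (iii). Corollary~\ref{co:perfect} proves the ``only if'' half over $\cO$, for arbitrary blocks. We do not construct derived equivalences.

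\section{Preliminary}

Fix a $p$-modular system $(K,\cO,k)$ with $K$ large enough and $k$ algebraically closed, and put $\fp=J(\cO)$. Write $N=N_G(D)$, $B=kGe$ and $b=kNf$. We use the same symbol for an element of $\cO G$ and its image in $kG$. Put $\cJ_B=J(Z(B))$ and $\cJ_b=J(Z(b))$. The sum of the elements of a set $M$ is $\widehat M$. The class of $x$ in $G$ is $\C(x)$, and its class in a subgroup $H$ is $\C_H(x)$.

\subsection{The projective centre}

For $\chi\in\Irr(B)$ let $\omega_\chi$ be its central character, and put $\chi^*=\sum_{g\in G}\chi(g^{-1})g$ and $e_\chi=\chi(1)\chi^*/|G|$. For $a,a'\in Z(\cO Ge)$, Burnside's formula takes the form
\begin{equation}\label{eq:product}
aa'=\sum_{\chi\in\Irr(B)}\frac{\omega_\chi(a)\,\omega_\chi(a')\,\chi(1)}{|G|}\,\chi^*.
\end{equation}
The projective centre $\cH_B=\Tr_1^G(B)$ is the ideal of those elements of $Z(B)$ which are supported on classes of defect zero. Since $a\chi^*=\omega_\chi(a)\chi^*$, the radical $\cJ_B$ annihilates every $\chi^*$. Since $\Tr_1^G(ge)=\sum_\chi\chi(g)\chi^*$, it also annihilates $\cH_B$. The same remarks apply to $b$.

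\begin{lemma}\label{lm:algebra}
Let $A,A'$ be commutative local $k$-algebras of the same finite dimension, with radicals $J,J'$. Let $I\subseteq J$ and $I'\subseteq J'$ be ideals with $IJ=0=I'J'$, and let $\varphi:A/I\to A'/I'$ be an isomorphism. If $\varphi$ matches the kernels of the multiplication maps
\[
\Sym^2(J/I)\to J^2\quad\text{and}\quad \Sym^2(J'/I')\to J'^2,
\]
then $A\cong A'$. This applies in particular if $I\cap J^2=0=I'\cap J'^2$.
\end{lemma}

\begin{proof}
By hypothesis there is a linear bijection $J^2\to J'^2$ sending $ac$ to $a'c'$ whenever $a',c'$ lift $\varphi(a+I),\varphi(c+I)$. It lifts $\varphi$, so it maps $I\cap J^2$ onto $I'\cap J'^2$. As $\dim I=\dim I'$, we can extend it to $I+J^2$ so that $I$ maps onto $I'$, and then to a linear bijection $J\to J'$ lifting $\varphi$. Any such extension is multiplicative.
\end{proof}

\subsection{The classification of TI blocks}

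We use the classification \cite[Theorem 1.1]{AE04} in the following form. The first assertion is Alperin's weight conjecture for TI blocks, proved in \cite{AE05}; see \cite[Theorem 9.2]{BM} for the case where $D$ is a Sylow subgroup.

\begin{theorem}[An--Eaton]\label{th:AE}
Let $B$ have a TI defect group $D$. Then $k(B)=k(b)$. Suppose that $D$ is not normal, not cyclic, not generalised quaternion, and not of order $4$ or $9$. Then Clifford theory reduces $B$ to a Morita equivalent block, with isomorphic defect group, of one of the following kinds. Here $q$ is a power of $p$.
\begin{enumerate}
\item[(a)] The principal $3$-block of $^2G_2(3)$, or the principal $5$-block of $^2F_4(2)'$, $^2F_4(2)$ or $\Aut({^2B_2}(32))$.
\item[(b)] A block of maximal defect of a group $G$ with $S\leq G/Z(G)\leq\Aut(S)$ and $p\nmid |G|/|S|$, where $S$ is a simple group $PSL_2(q)$ or $^2B_2(q)$.
\item[(c)] A block as in (b), but with $S=PSU_3(q)$, $q>2$, or $S={^2G_2}(q)$, $q>3$; or a block of maximal defect of $McL$, $McL.2$ or $3.McL$ for $p=5$, or of $J_4$ for $p=11$.
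\end{enumerate}
\end{theorem}

The reductions in question are the Fong--Reynolds correspondence and Fong's passage to a central $p'$-extension. They preserve $D$, the inertial quotient with its action on $D$, and the K\"ulshammer--Puig class. These data determine $\cO Nf$ up to Morita equivalence \cite{Ku}. Hence neither centre changes, over $k$ or over $\cO$.

\subsection{The class sums}\label{sec:setup}

From here until Section~\ref{sec:nine} we assume that $B$ is as in (b) or (c). We put $q=p$ in the sporadic cases and normalise the valuation $v$ of $K$ by $v(q)=1$. Write
\[
P=D,\qquad Y=Z(G),\qquad L=O^{p'}(G),\qquad N=P\rtimes E.
\]
Then $L$ is quasisimple, $G=LE$ and $C_E(P)=Y$. If $L$ is of Lie type, then $P$ permutes the other Sylow $p$-subgroups regularly, and we take $E$ to be the normaliser in $N$ of one of them, $P^-$.

It follows that $f\in kY$ is the idempotent of a linear character $\nu$ of $Y$, and that $B$ is the only block of positive defect over $\nu$. Likewise $L$ has a unique block $B_L=kLe_L$ of positive defect over $\nu|_{Z(L)}$. We have $e=e_Lf$, and multiplication by $f$ embeds $B_L$ in $B$.

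The next lemma is a concrete form of the invariance of the stable centre \cite[Proposition 5.4]{Br94}; compare \cite[Lemma 3.2]{Cliff} and \cite[Proposition 2.5]{BS}.

\begin{lemma}\label{lm:transfer}
The map $t(a)=\Tr_N^G(a)e$ induces an algebra isomorphism $Z(b)/\cH_b\to Z(B)/\cH_B$. The map $\C_N(x)\mapsto\C(x)$ is a bijection between the classes of positive defect of $N$ and of $G$, and for these classes $t(\Chat_N(x)f)=\Chat(x)e$ in $kG$.
\end{lemma}

\begin{proof}
Let $x\in N$ with $C_P(x)\neq1$. The only Sylow $p$-subgroup of $G$ containing $C_P(x)$ is $P$. So $C_P(x)$ is a Sylow subgroup of $C_G(x)$, with normaliser $C_N(x)$, and $|C_G(x):C_N(x)|\equiv1\pmod p$. By Sylow's theorem in $C_G(x)$, two such elements which are conjugate in $G$ are conjugate in $N$. Every class of $G$ of positive defect contains such an element. This proves the second statement, and shows that $\Tr_N^G$ is bijective modulo the spans of the classes of defect zero.

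For $g\notin N$ the group $N\cap N^g$ has order prime to $p$. By the Mackey formula, $\Tr_N^G$ is therefore multiplicative modulo $\Tr_1^G(kG)$. Finally, it commutes with multiplication by $f$, and $f-e$ is a sum of block idempotents of defect zero.
\end{proof}

\begin{lemma}\label{lm:split}
If $|C_P(s)|^2<|P|$ for all $s\in E\setminus Y$, then $\cJ_b^2\cap\cH_b=0$.
\end{lemma}

\begin{proof}
Let $z\in N$ with $C_P(z)=1$, so that $Pz$ is a single $P$-class. We show that $z$ is not in the support of any element of $\cJ_b^2$.

The radical $\cJ_b$ lies in the span of the $P$-invariant elements of $J(kP)y$, for $y\in Y$, and the $P$-class sums $\widehat{x^P}$, for $x\notin PY$. A product of two such elements is $P$-invariant and is supported on one coset of $P$. If this coset is $Pz$, the product is $c\widehat Pz$ for some $c\in k$. If one factor lies in $J(kP)y$, then the other is $\widehat Pzy^{-1}$, so $c=0$. If the factors are $\widehat{x^P}$ and $\widehat{x'^P}$, then $c=|P|/(|C_P(x)||C_P(x')|)$, which is divisible by $p$.
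\end{proof}

Let $\cI\subseteq Z(\cO Ge)$ be the $\cO$-span of the elements
\[
\big(\Chat(u)-|\C(u)|\big)e\quad(u\in P)\qquad\text{and}\qquad \Chat(x)e\quad(x\in G,\ x_{p'}\notin Y).
\]
We call these the generators of the \emph{first} and \emph{second kind}. Clearly $Z(\cO Ge)=\cO e+\cI$. Also $\omega_\chi(\cI)\subseteq\fp$ if $\chi$ has height zero, so $\cI$ maps onto $\cJ_B$.

Let $\chi\in\Irr(B)$ lie over $\theta\in\Irr(B_L)$. Then $v(\chi(1))=v(\theta(1))$. On a generator of the first kind, $\omega_\chi$ is a sum of terms
\begin{equation}\label{eq:first}
|\C_L(u')|\left(\frac{\theta(u')}{\theta(1)}-1\right),\qquad u'\in\C(u).
\end{equation}
On a generator $a$ of the second kind, Lemma~\ref{lm:transfer} and its proof give
\begin{equation}\label{eq:second}
v(\omega_\chi(a))\geq\min_{s\in E\setminus Y}v(|P:C_P(s)|)-v(\chi(1)).
\end{equation}

\section{The blocks of the unitary, Ree and sporadic groups}

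In this section $B$ is as in Theorem~\ref{th:AE}(c). Put $Z=Z(P)$ and fix $1\neq X\in Z$. In every case $|P|=q^3$, $|Z|=q$, and $E\cap L$ is transitive on $Z\setminus\{1\}$. Over each non-trivial character of $Z$ lies a unique irreducible character of $P$, of degree $q$.

Put $C=C_E(Z)$, and let $n$ be the number of $E$-orbits on the irreducible characters of $C$ over $\nu$. Equivalently, $n=\dim(kCf)^E$. If $\nu$ extends to $E$, then $n$ is the number of classes of $E/Y$ contained in $C/Y$. The lemmas of this section lead to the following result.

\begin{theorem}\label{th:exceptional}
With $r=k(B)-2n-1$, we have $Z(B)\cong\cA(n,r)$ and $Z(b)\cong\cA(n,r+1)/(x_1^2+\dots+x_n^2)$.
\end{theorem}

\subsection{Centralisers and character values}

\begin{lemma}\label{lm:fixed}
If $s\in E\setminus Y$, then $|C_P(s)|\leq q$. For the Ree groups, equality holds only if $s\in Y\iota$, where $\iota$ is the involution of $E\cap L$.
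\end{lemma}

\begin{proof}
In the sporadic cases $P$ is extraspecial, and $s$ acts on $Z$ by its determinant on $P/Z$. If $s$ had non-trivial fixed points on both, it would centralise $P$.

In the unitary case identify $P/Z$ with $\F_{q^2}$ and $Z$ with $\{z\in\F_{q^2}:z^q=-z\}$. Then $s$ acts by $x\mapsto cx^\sigma$ and $z\mapsto c^{q+1}z^\sigma$, where $\sigma$ is an automorphism of $\F_{q^2}$ of order $j$ prime to $p$. If $s$ has no non-zero fixed point on $P/Z$, as happens for $j=1$, we are done. If it has one and $j=2$, then $c^{q+1}=1$ and $s$ inverts $Z$, so $|C_P(s)|=q$. If $j\geq3$, then $|C_P(s)|\leq q^{2/j}q^{\gcd(2,j)/j}\leq q$.

In the Ree case $s$ acts semilinearly on three successive factors $\F_q$ of $P$. If the associated field automorphism is non-trivial, its order is at least $5$ and $|C_P(s)|\leq q^{3/5}$. Otherwise $s\in Y(E\cap L)$, and the claim follows from \cite[Section 2.2]{BS}.
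\end{proof}

\begin{table}[h]
\centering
\caption{The characters $\theta$ of $L$ with $v(\theta(1))=1$}\label{tb:chars}
\[
\begin{array}{l|l}
L&(\theta(1),\theta(X))\\\hline
SU_3(q)&(q^2-q,\,-q),\quad (q(q^2-q+1),\,q)\ \ (q\text{ characters})\\
{}^2G_2(q)&(q(q^2-q+1),\,q)\ \ (\text{Ward's }\xi_4)\\
McL&(770,-5)^\dagger,\ (10395,-5)^\dagger,\ (3520,-5),\ (3520,-5)\\
3.McL\text{, each faithful block}&(2520,-5)^\dagger,\ (10395,-5)^\dagger,\ (10395,-5),\ (1980,5)\\
J_4&(35411145,11)^\dagger,\ (786127419,-22)^\dagger,\ (786127419,-22),\\
&(1085604531,33),\ (2692972480,-11)
\end{array}
\]
{\small A dagger marks a pair of algebraic conjugates, equal on the $p$-regular classes of positive defect.}
\end{table}

We need three facts from the character tables of the groups $L$ \cite{SF,Ward,Atlas}.
\begin{enumerate}
\item[(T1)] The characters with $v(\theta(1))=1$ are those in Table~\ref{tb:chars}. Each vanishes on $P\setminus Z$ and satisfies $\theta(X)/\theta(1)\equiv1+q\pmod{q^2\cO}$.
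\item[(T2)] All other characters in $B_L$ have degree prime to $p$, except Ward's characters $\xi_5,\dots,\xi_{10}$ of $^2G_2(q)$. For these $0<v(\theta(1))<1/2$.
\item[(T3)] Let $u\in P\setminus Z$ and $\theta\in\Irr(B_L)$. If $L={^2G_2}(q)$ and $u$ has order $9$, then $|\C_L(u)|_3=q^2/3$ and $\theta(u)/\theta(1)\in\cO$. Otherwise $|\C_L(u)|_p=q$, and $v(\theta(u)/\theta(1)-1)$ is at least $1$ if $p\nmid\theta(1)$, and equals $1/2$ for $\xi_5,\dots,\xi_{10}$.
\end{enumerate}

\subsection{Computing products in the radical}

Let $\cX=\{\chi\in\Irr(B):v(\chi(1))=1\}$ and $\zeta=(\Chat(X)-|\C(X)|)e$. For a function $F:\cX\to k$ put
\[
\Phi(F)=\sum_{\chi\in\cX}F(\chi)\,\frac{q^2\chi(1)}{|G|}\,\chi^*\in Z(B).
\]
The fractions here are units of $\cO$.

\begin{lemma}\label{lm:products}
For $a\in\cI$ and $\chi\in\cX$ we have $\omega_\chi(a)\in q\cO$. Define $F_a(\chi)=\omega_\chi(a)/q \bmod\fp$. Then
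\[
aa'=\Phi(F_aF_{a'})\ \text{ in }Z(B)\qquad(a,a'\in\cI).
\]
If $a$ is a generator of the first kind then $F_a$ is constant, and $F_\zeta=-1$.
\end{lemma}

\begin{proof}
Let $\chi\in\Irr(B)$ lie over $\theta$, and put $h=v(\chi(1))$. All non-trivial characters of $Z$ occur in $\theta$ with the same multiplicity, which is divisible by $q$. Hence $q^2$ divides $\theta(1)-\theta(X)$. Together with \eqref{eq:second} and Lemma~\ref{lm:fixed}, this gives $v(\omega_\chi(a))\geq2-h$ if $a=\zeta$ or $a$ is of the second kind.

Now let $a$ be the generator attached to $u\in P\setminus Z$. By \eqref{eq:first} and (T3), $v(\omega_\chi(a))$ is at least $5/3$ if $h=0$, and at least $3/2$ if $0<h<1$. Here we use $q\geq27$ for the Ree groups. If $h=1$, then $\omega_\chi(a)=-|\C(u)|\in q\cO$ by (T1).

Thus for $h<1$ every $a\in\cI$ satisfies $2v(\omega_\chi(a))>3-h=v(|G|/\chi(1))$, and the term of $\chi$ in \eqref{eq:product} vanishes modulo $\fp$. The remaining terms give $\Phi(F_aF_{a'})$. Finally $|\C(X)|=(q-1)|G:N|\equiv-1\pmod p$, so $F_\zeta=-1$ by (T1).
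\end{proof}

\begin{lemma}\label{lm:lower}
We have $0\neq\zeta^2\in\cH_B$, and the image of $\zeta\cJ_B$ in $Z(B)/\cH_B$ has dimension at least $n-1$.
\end{lemma}

\begin{proof}
In $Z(B)$ we have $\zeta=t(\widehat Zf)$. Since $\widehat Z^2=0$, Lemma~\ref{lm:transfer} gives $\zeta^2\in\cH_B$.

Let $s\in C\setminus Y$. Then $C_P(s)=Z$ by Lemma~\ref{lm:fixed}, so $s^P$ is a transversal for the cosets of $Z$ in $Ps$. Hence $\widehat Z\,\Chat_N(s)f=\widehat P\,\Chat_E(s)f$. These elements span a space of dimension $n-1$. Each non-zero element of this space has an element of $C$ in its support, and so is not in $\cH_b$. Lemma~\ref{lm:transfer} now gives the last assertion.

To prove $\zeta^2\neq0$ we may assume $G=L$, because $B_L$ embeds in $B$. Now $\zeta^2=\Phi(1)$, so we need $g\in L$ with
\[
\sum_{\theta\in\cX}\frac{\theta(1)}{q}\,\theta(g)\notin\fp.
\]
For $^2G_2(q)$ take $g$ of order $(q-1)/2$, where $\xi_4(g)=1$. For the principal block of $SU_3(q)$ take $g$ of order $q^2-q+1$. The character of degree $q^2-q$ has value $-1$ there, and the other members of $\cX$ vanish. A non-principal block occurs only if $3\mid q+1$, and then $\cX$ consists of $(q+1)/3$ characters of degree $q(q^2-q+1)$. All have value $1$ on an element with eigenvalues $c,1,c^{-1}$, where $c\in\F_q\setminus\{0,\pm1\}$.

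For $McL$, the faithful blocks of $3.McL$, and $J_4$, take $g$ of order $7$, $11$ and $43$ respectively. The members of $\cX$ not vanishing at $g$ are, respectively, the two of degree $3520$ with value $-1$, the two of degree $2520$ with value $1$, and the one of degree $2692972480$ with value $-1$.
\end{proof}

The matching upper bound requires character values outside $L$. For the unitary groups we obtain them from $N$.

\begin{lemma}\label{lm:unitary}
Let $L/Z(L)=PSU_3(q)$ and $\chi\in\cX$. There is $\psi\in\Irr(b)$, non-trivial on $Z$, such that either $\chi|_N=\psi$ or $\chi|_N+\psi$ is induced from a character of $E$.
\end{lemma}

\begin{proof}
Let $V$ afford $\chi$ and put $N_L=N\cap L$. A $KN_L$-module without non-zero $Z$-fixed vectors has dimension divisible by $q(q-1)$. In particular, a $KN_L$-module of dimension $q^2-q$ on which $X$ has trace $-q$ is simple.

If $\chi$ lies over the character of degree $q^2-q$, put $U(V)=V|_N$. Otherwise put
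\[
U(V)=\ker\big(KN\otimes_{KE}V^{P^-}\longrightarrow V\big).
\]
As a $KN_L$-module, $U(V)$ depends additively and functorially on the $KL$-module $V$.

In the second case let $V_0$ be a simple $KL$-summand of $V$, with character $\theta$. By (T1), $V_0^Q$ is a line for each Sylow $p$-subgroup $Q$. These $q^3+1$ lines span $V_0$, and they are dependent because $\theta(1)<q^3+1$. Since $L$ permutes them transitively, each lies in the sum of the others. So the map $KP\otimes V_0^{P^-}\to V_0$ is onto. Therefore $U(V_0)$ has dimension $q^2-q$, and its character is $-\theta$ on $p$-singular elements. In particular $U(V_0)$ is simple. The $q$ characters of degree $q(q^2-q+1)$ are distinguished by their values on $p$-singular elements \cite{SF}, so $U(V_0)$ determines $V_0$.

In both cases it follows that the $E$-equivariant map $\End_L(V)\to\End_{N_L}(U(V))$ is bijective. Taking $E$-fixed points gives $\End_N(U(V))=K$. We take $\psi$ to be the character of $U(V)$.
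\end{proof}

\begin{lemma}\label{lm:upper}
There is a partition of $\cX$ into at most $n$ parts such that every $F_a$, $a\in\cI$, is constant on each part.
\end{lemma}

\begin{proof}
Only generators $a=\Chat(x)e$ of the second kind need be considered. Since $\chi(x)\equiv\chi(x_{p'})\pmod\fp$,
\[
F_a(\chi)=\frac{|\C(x)|}{q^2}\cdot\frac{q\,\chi(x_{p'})}{\chi(1)}\bmod\fp.
\]
This is zero unless $x_{p'}$ is conjugate to an element of $\Sigma=\{s\in E:|C_P(s)|=q\}$. It therefore suffices to show that there are at most $n$ different functions
\[
\rho_\chi:\Sigma\to k,\qquad s\mapsto q\chi(s)/\chi(1)\bmod\fp\qquad(\chi\in\cX).
\]

\emph{Ree groups.} Here $\Sigma=Y\iota$ and $\xi_4(\iota)=-q$, so every $\rho_\chi$ is zero.

\emph{Sporadic groups.} By Table~\ref{tb:chars} there are at most $4$, $4$ and $5$ functions for $McL$, $3.McL$ and $J_4$. For $McL.2$ the set $\cX$ consists of two induced characters and four characters of degree $3520$. Two of the latter differ only on elements of order $20$ \cite{Atlas}, so there are at most $5$ functions.

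The group $C/Y$ is $C_6$ for $McL$ and $3.McL$, $SL_2(3)$ for $J_4$, and $C_3\rtimes C_4$ for $McL.2$. These groups have $4$, $5$ and $5$ different element orders. Moreover $\nu$ extends to $E$; for $3.McL$ this holds because $E/Y\cong C_3\rtimes C_8$ has cyclic Sylow subgroups. So $n$ is at least the number of functions.

\emph{Unitary groups.} A character of $N$ induced from $E$ has value in $|C_P(s)|\cO$ at each $s\in E$. Hence, with $\psi$ as in Lemma~\ref{lm:unitary}, $\rho_\chi(s)=q\psi(s)/\psi(1)\bmod\fp$.

Fix $1\neq\lambda\in\Irr(Z)$, with stabiliser $E_\lambda\geq C$. The irreducible character of $P$ over $\lambda$ has a unique extension $W$ to $PE_\lambda$ whose determinant is trivial on $E_\lambda$. By Clifford theory $\psi=(W\tau)^N$ for some $\tau\in\Irr(E_\lambda)$.

We use some classical properties of $W$; compare \cite{Is}. It is trivial on $Y$, so $\tau$ lies over $\nu$. By uniqueness, $W$ is rational on $E_\lambda$. A transversal of $Z$ in $P$ gives a basis of the endomorphism algebra of the underlying vector space, and each $s$-stable coset of $Z$ contains an $s$-fixed element. Taking the trace of conjugation by $s$ yields
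\[
W(s)^2=|C_{P/Z}(s)|\qquad(s\in E_\lambda).
\]
If $s\in\Sigma\setminus C$, then $C_{P/Z}(s)\neq1$. So $W$ is divisible by $p$ on all conjugates of $s$ in $E_\lambda$, and $\rho_\chi(s)=0$.

If $s\in C\setminus Y$, then $W(s)=\pm1$, and the sign depends only on the order of $sY$. To see this, take two characters of a cyclic group which have degree $q$, trivial determinant, and values $\pm1$ off the identity. Their difference has degree $0$ and inner product with itself less than $4$. It is therefore a difference of two linear characters, and comparing determinants shows that it is zero. Consequently
\[
\frac{q\,\psi(s)}{\psi(1)}=\frac{W(s)}{|E|}\sum_{g\in E}\frac{\tau(s^g)}{\tau(1)}.
\]
This depends only on the $E$-orbit containing the constituents of $\tau|_C$, and there are $n$ such orbits.
\end{proof}

\subsection{The proof of Theorem~\ref{th:exceptional}}

Let $\cF$ be the algebra of functions $\cX\to k$ which are constant on the parts given by Lemma~\ref{lm:upper}, so that $\dim\cF\leq n$. By Lemma~\ref{lm:products} we have $\zeta a=-\Phi(F_a)$, and
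\[
\zeta\cJ_B\subseteq\cJ_B^2\subseteq\Phi(\cF).
\]
By Lemma~\ref{lm:lower} the first space has dimension at least $n$. Hence all three are equal, $\cF\cong k^n$, the map $\Phi$ is injective on $\cF$, and
\begin{equation}\label{eq:line}
\cJ_B^2\cap\cH_B=k\zeta^2.
\end{equation}
The formula for $\zeta a$ also shows that $a\mapsto F_a$ induces a surjective linear map $\cJ_B\to\cF$. Its kernel annihilates $\cJ_B$. The kernel contains $\cJ_B^2$, because $\zeta$ annihilates each $\chi^*$.

Choose $x_1,\dots,x_n\in\cJ_B$ mapping to the primitive idempotents of $\cF$. Then $x_ix_j=0$ for $i\neq j$, the $x_i^2$ form a basis of $\cJ_B^2$, and $\sum_i x_i^2=\Phi(1)=\zeta^2$. Complete the $x_i^2$ to a basis of the kernel by $y_1,\dots,y_r$. This gives $Z(B)\cong\cA(n,r)$.

Now put
\[
A'=\cA(n,r+1)/(x_1^2+\dots+x_n^2)=Z(B)/k\zeta^2\oplus ky_{r+1},\qquad I'=\cH_B/k\zeta^2\oplus ky_{r+1}.
\]
Then $\dim A'=k(B)=k(b)$ and $I'J(A')=0$. By Lemma~\ref{lm:transfer}, $A'/I'\cong Z(b)/\cH_b$. By \eqref{eq:line}, $I'\cap J(A')^2=0$, and by Lemmas~\ref{lm:split} and~\ref{lm:fixed}, $\cH_b\cap\cJ_b^2=0$. Lemma~\ref{lm:algebra} gives $Z(b)\cong A'$. \qed

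\section{The remaining blocks}

We now show that in all other cases the centres are isomorphic over $k$.

\subsection{The Suzuki groups}

For $G=L$ the following proposition is Cliff's theorem \cite{Cliff}. The use of an idempotent in its last part is in the spirit of Robinson's note \cite{Ro}.

\begin{propn}\label{pr:suzuki}
Let $B$ be as in Theorem~\ref{th:AE}(b) with $S={^2B_2}(q)$. Then $\cJ_B^2=0=\cJ_b^2$, so $Z(B)\cong Z(b)$. However, $Z(\cO Ge)\not\cong Z(\cO Nf)$.
\end{propn}

\begin{proof}
Here $L=S$, $|P|=q^2$, and $P'=Z(P)$ has order $q\geq8$. An element $s\in E\setminus Y$ either has no non-trivial fixed point on $P$, or acts on $P/P'$ and $P'$ semilinearly with respect to a field automorphism of order at least $3$. So $|C_P(s)|\leq q^{2/3}$.

Put $m=\sqrt{2q}$. The classes of $L$ of elements of order $2$ and $4$ have sizes with $2$-parts $1$ and $q/2$. The characters of $B_L$ take the following values \cite{Su}.
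\[
\begin{array}{c|cccc}
\text{degree}&1&q^2+1&(q-1)(q\mp m+1)&m(q-1)/2\\\hline
\text{order }2&1&1&\pm m-1&-m/2\\
\text{order }4&1&1&-1&\pm m\sqrt{-1}/2
\end{array}
\]
Let $\chi\in\Irr(B)$ and $d=v(|G|/\chi(1))$. We apply \eqref{eq:first} and \eqref{eq:second}. If $\chi(1)$ is odd, then $d=2$, and $2v(\omega_\chi(a))$ is at least $2$ for generators of the first kind and at least $8/3$ for those of the second. Otherwise $d=v(qm)\leq5/3$, and the corresponding bounds are $v(q^2/2)\geq5/3$ and $8/3-v(q/2)>5/3$.

By \eqref{eq:product}, every product of two generators, one of them of the second kind, vanishes in $Z(B)$. A product of two generators of the first kind lies in $J^2(Z(B_L))f$, and $J^2(Z(B_L))=0$ by \cite{Cliff}. So $\cJ_B^2=0$. Then $\cJ_b^2\subseteq\cH_b$ by Lemma~\ref{lm:transfer}, and $\cJ_b^2=0$ by Lemma~\ref{lm:split}.

A character $\chi$ has positive height if and only if $|P|e_\chi\in\fp Z(\cO Ge)$, and likewise for $b$. An isomorphism over $\cO$ would therefore match the sums $\varepsilon_B$ and $\varepsilon_b$ of the idempotents of the characters of positive height. We have $q\varepsilon_b=(q-\widehat{P'})f\in\cO N$. On the other hand $\varepsilon_B=(e_\theta+e_{\bar\theta})f$ with $\theta(1)=m(q-1)/2$. On an element of $L$ of order $q+m+1$, both $\theta$ and $\bar\theta$ take the same value $\pm1$. The coefficient of this element in $q\varepsilon_B$ has valuation $v(m/q)<0$, so no such isomorphism exists.
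\end{proof}

\subsection{The groups $PSL_2(q)$}

For principal blocks the next result follows from known perfect isometries; see the references in \cite[Section 4]{Sch}. We give a direct proof for all blocks.

\begin{propn}\label{pr:psl}
Let $B$ be as in Theorem~\ref{th:AE}(b) with $S=PSL_2(q)$, $q\neq9$. Then $Z(B)\cong Z(b)$.
\end{propn}

\begin{proof}
Identify $P$ with $\F_q$, so that $E/Y\leq\Gamma L_1(q)$. For $s\in E\setminus Y$ we have $|C_P(s)|\leq\sqrt q$. Equality holds only if $q=q_0^2$ is odd and $s$ acts as
\[
\sigma_c:x\mapsto cx^{q_0},\qquad c\in M=\{c\in\F_q:c^{q_0+1}=1\}.
\]
We then call $s$ a reflection. For odd $p$, let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$, and put $\gamma=\sum_{u\in P}\eta(u)u$.

\emph{Step 1: discarding elements.} All characters of $B$ and $b$ have degree prime to $p$, and $\omega_\chi(t(a))=|G:N|\chi(a)/\chi(1)$ for $a\in Z(\cO Nf)$. Put $w(a)=\min_{\psi\in\Irr(b)}v(\psi(a))$. By \eqref{eq:product}, if $w(a)+w(a')>1$, then both $aa'$ and $t(a)t(a')$ vanish modulo $\fp$.

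The radical $\cJ_b$ is spanned by $\widehat Pf$, by the $\Chat_N(x)f$ with $x\notin PY$, and by $\gamma f$ if $\gamma$ is defined and $E$-invariant. All these have $w\geq1/2$; for $\gamma f$ this is the valuation of a quadratic Gauss sum. The inequality is strict for $\widehat Pf$, and for $\Chat_N(x)f$ unless $|C_P(x)|=\sqrt q$. In that case we may take $s=x_{p'}$ to be a reflection. As $\psi(x)\equiv\psi(s)\pmod\fp$, the inequality is then strict for
\[
\Big(\Chat_N(x)-\frac{|\C_N(x)|}{|\C_N(s)|}\,\Chat_N(s)\Big)f.
\]
Let $R\subseteq\cJ_b$ be spanned by $\gamma f$, if present, and the $\Chat_N(s)f$ for reflections $s$. By Lemmas~\ref{lm:algebra} and~\ref{lm:transfer}, it suffices to prove that $a\cdot a'\mapsto aa'$ and $a\cdot a'\mapsto t(a)t(a')$ have the same kernel on $\Sym^2R$.

\emph{Step 2: reduction to one group.} If all $\Chat_N(s)f$ vanish, then both kernels are zero, since $\gamma^2f=\pm\widehat Pf\notin\cH_b$. So assume that some $\Chat_N(s)f$ is non-zero. Then $q=q_0^2$ is odd and $q_0\geq5$.

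If $L=SL_2(q)$, then $s$ is conjugate to $-s$ by a diagonal matrix, so $\nu$ is trivial on $Z(L)$. We may therefore assume $L=PSL_2(q)$. Since $M$ consists of squares, all reflections lie in $LYs$, and we may choose $s$ acting as $\sigma_1$. Rescaling $s$ identifies $k[LY\langle s\rangle]f$ with the group algebra of $L\rtimes\langle\sigma_1\rangle$. This respects $t$, because $G=LN$ and $e=e_Lf$. It carries $R$ into the corresponding space for that group. So we may assume $G=L\rtimes\langle\sigma_1\rangle$.

\emph{Step 3: the relations in $Z(b)$.} Now $R$ has basis $\gamma,A,A'$. Here $A$ and $A'$ are the sums of the elements $\widehat{[P,\sigma_c]}\,\sigma_c$ over the squares and the non-squares $c$ of the group $M$. The $[P,\sigma_c]$ are the $q_0+1$ distinct $\F_{q_0}$-lines of $P$. Writing $h_d$ for $x\mapsto dx$, we obtain
\[
A^2=A'^2=\tfrac12\widehat P\sum_{1\neq d\in M^2}h_d,\qquad AA'=\tfrac12\widehat P\sum_{d\in M\setminus M^2}h_d.
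\]
These two elements of $\cH_b$ are linearly independent.

The character $\eta$ is constant on the non-zero points of each line $\ell$, and a proper translate of $\ell$ meets every other line once. Hence $\gamma\widehat\ell=\pm\widehat P$. It follows that $\gamma^2,\gamma A,\gamma A'$ are independent modulo $\cH_b$. Thus $A^2=A'^2$ is the only relation in $Z(b)$. Also, by Lemma~\ref{lm:transfer}, no relation in $Z(B)$ involves $\gamma$.

\emph{Step 4: the relations in $Z(B)$.} Write $\alpha=t(A)=\Chat e$ and $\alpha'=t(A')=\Chat'e$. Here $\C,\C'$ are distinct classes of involutions, each of size $q_0(q+1)/2$. The element $\alpha^2\in\cH_B\cap kL$ is a combination of $p$-regular class sums of $L$, which are fixed by $PGL_2(q)$. A diagonal automorphism interchanges $\alpha$ and $\alpha'$, so $\alpha^2=\alpha'^2$.

It remains to show that $\alpha^2$ and $\alpha\alpha'$ are independent. Let $St$ be the Steinberg character of $L$, so that $e=1-e_{St}$. Each extension of $St$ to $G$ takes the same value $\pm q_0$ on $\C$ and $\C'$. Hence
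\[
\alpha^2=\Chat^2-\tfrac14e_{St},\qquad \alpha\alpha'=\Chat\Chat'-\tfrac14e_{St}.
\]
Suppose that $h_d\neq1$ is a product of two elements of $\C\cup\C'$. Both factors invert $h_d$, so they preserve $\{0,\infty\}$ and act on the projective line as $x\mapsto cx^{\pm q_0}$. This forces $d^{q_0\pm1}=1$, with the same sign.

If $d$ has order $(q-1)/2>q_0+1$, there is no such factorisation. So $\alpha^2$ and $\alpha\alpha'$ have the same coefficient at $h_d$, and it is non-zero since $St(h_d)=1$. If $d$ generates $M$, only the plus sign is possible, and both factors lie in $E$. Then $h_d$ has coefficient $0$ in $\Chat^2$ and $1/2$ in $\Chat\Chat'$. These two choices of $d$ prove the independence.
\end{proof}

\subsection{Defect groups of order nine}\label{sec:nine}

We drop the assumptions of Section~\ref{sec:setup}. Most cases of the following statement are known, and the method of determining generalised decomposition numbers from orthogonality is standard; see \cite{Ki,Sa}.

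\begin{propn}\label{pr:nine}
If $B$ has a TI defect group $D\cong C_3\times C_3$, then $B$ and $b$ are perfectly isometric.
\end{propn}

\begin{proof}
Let $T\leq GL_2(3)$ be the inertial quotient. If $|T|\leq4$, a perfect isometry exists by \cite{Br90,Us,PU}. So let $T$ be $C_8$, $Q_8$, $D_8$ or $SD_{16}$.

For a character $\xi$ of $G$ or $N$, let $\xi^0$ be its restriction to $\{x\in N:1\neq x_3\in D\}$. The $\psi^0$ with $\psi\in\Irr(b)$ span a lattice $\Lambda$, the quotient of $\mathbb Z\Irr(b)$ by the span of the projective characters. Since $D$ is TI, $B$ and $b$ have the same non-trivial subsections. By Brauer's second main theorem and the orthogonality relations, $0\neq\chi^0\in\Lambda$ for all $\chi\in\Irr(B)$, and
\begin{equation}\label{eq:squares}
\sum_{\chi\in\Irr(B)}\chi^0\otimes\chi^0=\sum_{\psi\in\Irr(b)}\psi^0\otimes\psi^0.
\end{equation}
Both sums have $k(b)$ terms. It suffices to show that the terms agree up to order. Indeed, we then have a bijection with signs which preserves the generalised decomposition numbers at all non-trivial subsections, and such a bijection is a perfect isometry \cite[Lemme 4.5]{Br90}.

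By \cite{Ku}, $\cO Nf$ is Morita equivalent to a twisted group algebra of $D\rtimes T$, and the twist is trivial unless $T=D_8$. The $\psi^0$ with $\psi$ non-trivial on $D$ form a basis of $\Lambda$. If $T=Q_8$, then $\Lambda\cong\mathbb Z$, and \eqref{eq:squares} expresses $9$ as a sum of six non-zero squares. There is only one way to do this.

In the other cases call the basis $\alpha_1$ for $C_8$, and $\alpha_1,\beta_1$ for $SD_{16}$. For $D_8$ call it $\alpha_1,\alpha_2,\beta_1,\beta_2$, the two letters corresponding to the two orbits on $\Irr(D)\setminus\{1\}$. The projective indecomposable characters are induced from $T$, and they show that each $\psi^0$ is, up to sign, one of
\[
\alpha_i,\qquad\beta_j,\qquad\alpha_i+\beta_j,\qquad\alpha_1+\alpha_2+\beta_1+\beta_2.
\]
Let $\delta,\delta'$ be simple roots of the lattice $A_2$. Embed $\Lambda$ in $A_2\otimes A_2$ by sending $\alpha_1,\alpha_2,\beta_1,\beta_2$ to $\delta\otimes\delta$, $\delta'\otimes\delta'$, $\delta\otimes\delta'$, $\delta'\otimes\delta$. The nine vectors above become the tensor products of two positive roots. Up to sign these are exactly the shortest non-zero vectors, as one sees by viewing $A_2\otimes A_2$ as the integral $3\times3$ matrices with zero row and column sums.

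Comparing sums of squared lengths in \eqref{eq:squares} shows that each $\chi^0$ is also a shortest vector. The tensor squares of the three positive roots are linearly independent, and hence so are those of the nine vectors. Thus the terms of \eqref{eq:squares} agree up to order.
\end{proof}

\subsection{The proof of Theorem~\ref{th:main} and its corollaries}

If $D$ is normal, then $B=b$. If $D$ is cyclic or a Klein four group, then $B$ and $b$ are perfectly isometric by \cite{Br90,Li}. The same holds for $C_3\times C_3$ by Proposition~\ref{pr:nine}. It also holds for generalised quaternion $D$: as $D$ is TI, the two blocks have the same fusion system, and this determines the perfect isometry class \cite{CP}.

Otherwise we may assume that $B$ is in the list of Theorem~\ref{th:AE}. In case (a), there are perfect isometries for $^2G_2(3)$ and $\Aut({^2B_2}(32))$, whose defect groups are $3^{1+2}_-$ and $5^{1+2}_-$ \cite[Examples 4.3 and 4.4]{HKK}. There are derived equivalences for $^2F_4(2)'$ and $^2F_4(2)$, whose defect groups are $C_5\times C_5$ \cite{Rb}. Case (b) is covered by Propositions~\ref{pr:suzuki} and~\ref{pr:psl}.

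In all these cases $Z(B)\cong Z(b)$, and $D$ is normal, metacyclic, or of order at most $|Z(D)|^2$. In case (c), $D$ is neither normal nor metacyclic, $|D|=|Z(D)|^3$, and Theorem~\ref{th:exceptional} gives the presentations. The squares of the radicals have dimensions $n$ and $n-1$, so the centres are not isomorphic. For a principal block the K\"ulshammer--Puig class is trivial, so $\nu$ extends to $E$ and $n$ has the stated value. This proves Theorem~\ref{th:main}.

For $G=PSU_3(q)$ the group $E$ is cyclic and $|C|=(q+1)/\gcd(3,q+1)$, which gives Corollary~\ref{co:BZ}.

In Corollary~\ref{co:perfect}, (i) implies (ii) by \cite[Th\'eor\`eme 1.5]{Br90}, and we have just seen that (iii) implies (i). If (iii) fails, then $B$ reduces either to a Suzuki group in case (b), or to case (c). Then (ii) fails by Proposition~\ref{pr:suzuki} or Theorem~\ref{th:exceptional}. \qed

\begin{thebibliography}{99}

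\bibitem{AE04} J.~An and C.~W. Eaton. Blocks with trivial intersection defect groups. {\em Math. Z.}, 247:461--486, 2004.

\bibitem{AE05} J.~An and C.~W. Eaton. Modular representation theory of blocks with trivial intersection defect groups. {\em Algebr. Represent. Theory}, 8:427--448, 2005.

\bibitem{BM} H.~I. Blau and G.~O. Michler. Modular representation theory of finite groups with T.I. Sylow $p$-subgroups. {\em Trans. Amer. Math. Soc.}, 319:417--468, 1990.

\bibitem{BZ} S.~Bouc and A.~Zimmermann. On a question of Rickard on tensor product of stably equivalent algebras. arXiv:1501.01461.

\bibitem{Br90} M.~Brou\'e. Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees. {\em Ast\'erisque}, 181--182:61--92, 1990.

\bibitem{Br94} M.~Brou\'e. Equivalences of blocks of group algebras. In {\em Finite-dimensional algebras and related topics}, pages 1--26. Kluwer, 1994.

\bibitem{BS} J.~Brough and I.~Schwabrow. On centres of $3$-blocks of the Ree groups $^2G_2(q)$. arXiv:1607.02000.

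\bibitem{CP} M.~Cabanes and C.~Picaronny. Types of blocks with dihedral or quaternion defect groups. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 39:141--161, 1992.

\bibitem{Cliff} G.~Cliff. On centers of $2$-blocks of Suzuki groups. {\em J. Algebra}, 226:74--90, 2000.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson. {\em Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{HKK} M.~Holloway, S.~Koshitani and N.~Kunugi. Blocks with nonabelian defect groups which have cyclic subgroups of index $p$. {\em Arch. Math.}, 94:101--116, 2010.

\bibitem{Is} I.~M. Isaacs. Characters of solvable and symplectic groups. {\em Amer. J. Math.}, 95:594--635, 1973.

\bibitem{Ki} M.~Kiyota. On $3$-blocks with an elementary abelian defect group of order $9$. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 31:33--58, 1984.

\bibitem{Ku} B.~K\"ulshammer. Crossed products and blocks with normal defect groups. {\em Comm. Algebra}, 13:147--168, 1985.

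\bibitem{Li} M.~Linckelmann. The source algebras of blocks with a Klein four defect group. {\em J. Algebra}, 167:821--854, 1994.

\bibitem{PU} L.~Puig and Y.~Usami. Perfect isometries for blocks with abelian defect groups and Klein four inertial quotients. {\em J. Algebra}, 160:192--225, 1993; and Perfect isometries for blocks with abelian defect groups and cyclic inertial quotients of order $4$. {\em J. Algebra}, 172:205--213, 1995.

\bibitem{Rb} D.~Robbins. Brou\'e's abelian defect group conjecture for the Tits group. arXiv:0807.3105.

\bibitem{Ro} G.~R. Robinson. A note on perfect isometries. {\em J. Algebra}, 226:71--73, 2000.

\bibitem{Sa} B.~Sambale. Brou\'e's isotypy conjecture for the sporadic groups and their covers and automorphism groups. arXiv:1504.01856.

\bibitem{Sch} I.~Schwabrow. Centres of blocks of finite groups with trivial intersection Sylow $p$-subgroups. arXiv:1608.02727.

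\bibitem{SF} W.~A. Simpson and J.~S. Frame. The character tables for $SL(3,q)$, $SU(3,q^2)$, $PSL(3,q)$, $PSU(3,q^2)$. {\em Canad. J. Math.}, 25:486--494, 1973.

\bibitem{Su} M.~Suzuki. On a class of doubly transitive groups. {\em Ann. of Math.}, 75:105--145, 1962.

\bibitem{Us} Y.~Usami. On $p$-blocks with abelian defect groups and inertial index $2$ or $3$, I. {\em J. Algebra}, 119:123--146, 1988.

\bibitem{Ward} H.~N. Ward. On Ree's series of simple groups. {\em Trans. Amer. Math. Soc.}, 121:62--89, 1966.

\end{thebibliography}

\end{document}
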